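\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\lk{\operatorname{lk}}
\def\Lef{\operatorname{Lef}}
\def\ord{\operatorname{ord}}

\keywords{Zariski's multiplicity conjecture, weighted homogeneous surfaces, non-isolated singularities}
\subjclass[2020]{Primary 32S25; Secondary 32S50, 32S55, 14B05}

\begin{document}
\title{Multiplicity and topology of weighted homogeneous surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface in $\C^3$ is weighted homogeneous if it is preserved by a diagonal action of $\C^*$ with positive weights. We prove Zariski's multiplicity conjecture for these surfaces, with no restriction on their singularities: if two of them are ambient homeomorphic at the origin, then they have the same multiplicity. For irreducible surfaces with non-isolated singularities whose smooth locus has non-abelian fundamental group, we show that the weights and the degree are topological invariants as well.
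\end{abstract}

\maketitle

\section{Introduction}
The multiplicity $m(f)$ of a reduced hypersurface germ $V(f)\subseteq\C^n$ is easy to read from the equation and hard to find in the topology. Zariski asked in 1971 whether it is preserved by homeomorphisms of the ambient space \cite{Zar}. The monodromy detects it when the complement of the projectivized tangent cone has nonzero Euler characteristic \cite{AC75}, but this condition fails for cones as simple as $x^iy^j=0$.

The answer is positive for plane curves, for multiplicity one \cite{AC73,Le73b}, for multiplicity two in $\C^3$ \cite{Nav}, and for families of isolated singularities \cite{FP}. On the other hand, counterexamples in $\C^4$ have recently been announced \cite{OAI}. This leaves surfaces in $\C^3$ as the case to be decided.

For weighted homogeneous surfaces with isolated singularities, the conjecture was proved by Saeki \cite{Sae} and by Xu and Yau \cite{XY,Yau}. Only special cases have been known when the singularities are not isolated. Homogeneous surfaces are covered by the work of Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{FFS}. Silva and Silva J\'unior treated irreducible surfaces that have smooth normalization and only transverse double points outside the origin, that is, images of finitely determined map-germs \cite[Theorem 1.1]{SS}. Related results include those of Eyral and Ruas on families of line singularities \cite{ER}, and those of Sampaio on generalized semi-Brieskorn--Pham surfaces \cite{Sam}.

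In this paper we remove all conditions on the singularities. For any two reduced weighted homogeneous polynomials $f,g\in\C[x,y,z]$, whose weights need not be the same, Theorem \ref{thmMain} states that
\[(\C^3,V(f),0)\text{ is homeomorphic to }(\C^3,V(g),0)\quad\Longrightarrow\quad m(f)=m(g).\]
Both polynomials are required to be weighted homogeneous; the conjecture for arbitrary surface germs remains open.

There are two difficulties. The first is that the weights, the degree, the zeta function of the monodromy and the transversal singularities do not determine the multiplicity, even when taken together (Example \ref{exNotDetermined}). In Section \ref{secRespect} we overcome this by treating a generic line as a loop around a singular orbit, and showing that the image of this loop is again represented by a holomorphic arc. This works whenever the homeomorphism preserves the homotopy class of the orbits. The second difficulty is that it may fail to do so. We show in Section \ref{secAbelian} that this happens only for cones over certain rational cuspidal curves, and we find numerical identities which are enough to compare their multiplicities.

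Some of the tools have well known antecedents. The use of arcs to study monodromy goes back to Denef and Loeser \cite{DL}, the groups we attach to singular orbits encode the vertical monodromy studied in \cite{Sie}, and pencils of rational curves are a standard device for cuspidal curves, as in \cite{Kas}.

\section{Notation and preliminaries}\label{secPrelim}
A germ of homeomorphism $\Phi\colon(\C^3,0)\to(\C^3,0)$ taking $V(f)$ onto $V(g)$ is called an \emph{equivalence}. We introduce our notation for $f$, and use primes for the corresponding objects attached to $g$.

\subsection*{Reduction to irreducible surfaces}
We write $\Lef_f(l)$ for the Lefschetz number of the $l$-th power of the monodromy of $f$.

\begin{thm}\label{thmKnown}
Let $\Phi$ be an equivalence between reduced germs $f$ and $g$.
\begin{enumerate}
\item $\Lef_f(l)=0$ for $0<l<m(f)$ \cite{AC75}.
\item $\Lef_f=\Lef_g$ \cite[Theorem 3.3 and Remark 3.4]{Le73a}.
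\item $\Phi$ takes the singular locus of $V(f)$ onto that of $V(g)$ \cite{AC73,Le73b}.
\item If $f$ and $g$ are weighted homogeneous with isolated singularities, then $m(f)=m(g)$ \cite{Sae,XY,Yau}.
\end{enumerate}
\end{thm}

By (3), an equivalence matches the connected components of the smooth loci, hence the irreducible components. For a weighted homogeneous polynomial, these are defined by its irreducible factors, which are weighted homogeneous. Since the multiplicity is additive, (3) and (4) reduce our problem to the following situation, which we assume until Section \ref{secMain}: \emph{$f$ and $g$ are irreducible and weighted homogeneous, the surfaces $X=V(f)$ and $X'=V(g)$ have non-isolated singularities, and $\Phi$ is an equivalence between them.}

\subsection*{Orbits and slices}
Let $a\leq b\leq c$ be the weights of $x,y,z$, with $\gcd(a,b,c)=1$. Let $N$ be the degree of $f$ and $\nu=a+b+c$. The orbits of $\C^*$ in $\C^3\setminus\{0\}$ are the points of $\P=\P(a,b,c)$, and those contained in $X$ form a curve $C$, with normalization $\widetilde C$. The \emph{order} $o(p)$ of $p\in\P$ is the order of its stabilizer. The generic point of $C$ has order one. We write $X^\circ$ for the smooth locus of $X$ and $C^\circ=X^\circ/\C^*$. The finitely many remaining points of $C$ are the \emph{singular orbits}.

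Let $O$ be an orbit of order $d$, and $\eta=e^{2\pi i/d}$. A \emph{slice} is a small ball $(V,0)$ in an $\eta$-invariant affine plane transverse to $O$, centered at a point of $O$. The mapping $(v,t)\mapsto t\cdot v$ identifies a tube around $O$ with
\[(V\times\C^*)/\big((v,t)\sim(\eta v,\eta^{-1}t)\big).\]
In these coordinates $f=t^Nh(v)$, where $h=f|_V$ is reduced and satisfies $h(\eta v)=\eta^Nh(v)$.

Intersection numbers $I_p$ and Milnor numbers $\mu_p$ at $p\in\P$ are computed in a slice. We use the B\'ezout and adjunction formulas of the orbifold $\P$. If $G,H$ are coprime weighted homogeneous polynomials, and $G$ is irreducible and defines the curve $\Gamma\subset\P$, they read
\begin{gather}
\sum_p\frac{I_p(G,H)}{o(p)}=\frac{\deg G\deg H}{abc},\label{eqBezout}\\
\int_\Gamma\frac{1-\mu_p(G)}{o(p)}\,d\chi=\frac{(\nu-\deg G)\deg G}{abc},\label{eqAdjunction}
\end{gather}
where the integral is taken with respect to the Euler characteristic.

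For $A\subseteq\P$, let $A_d$ be the set of its points of order $d$. In the free abelian group on the symbols $[w]$, $w\in\mathbb Q$, consider
\[S(f)=\sum_d\chi\big((\P\setminus C)_d\big)\Big[\frac dN\Big]=\Big[\frac aN\Big]+\Big[\frac bN\Big]+\Big[\frac cN\Big]-\sum_d\chi(C_d)\Big[\frac dN\Big].\]
The monodromy is the action of $e^{2\pi i/N}$ on $\{f=1\}$. Taking the Euler characteristics of the fixed sets of its powers gives
\begin{equation}\label{eqLef}
\Lef_f(l)=\sum_{d\,:\,(N/d)\mid l}\frac Nd\,\chi\big((\P\setminus C)_d\big).
\end{equation}
Thus $\Lef_f$ and $S(f)$ determine each other, and $S(f)=S(g)$.

\subsection*{Twisted arcs}
A \emph{twisted arc} at $O$ is a holomorphic germ $\alpha\colon(\C,0)\to(V,0)$ with $\alpha(\eta\tau)=\eta^{-1}\alpha(\tau)$ and $h\circ\alpha\neq0$. The point $\tau\cdot\alpha(\tau)$ depends only on $\tau^d$, and so it describes an arc through the origin of $\C^3$. The order of $f$ along this arc is
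\[\frac{N+\ord(h\circ\alpha)}d.\]
We call this number the \emph{contact} of $\alpha$. It is at least $m(f)$.

\begin{lem}\label{lemMult}
If $b=c$, then $m(f)=N/c$. If $b<c$, then the punctured $z$-axis $O$ is the only orbit of order $c$, and the following statements hold:
\begin{enumerate}
\item If $O\not\subseteq X$, then $m(f)=N/c$ and $\Lef_f(m(f))\neq0$.
\item If $O\subseteq X^\circ$, then $m(f)=\lfloor N/c\rfloor+1$.
\item If $O\subseteq X$, then $m(f)$ is the least contact of a twisted arc at $O$.
\end{enumerate}
\begin{proof}
Every monomial of $f$ has ordinary degree at least $N/c$, with equality exactly when all its variables have weight $c$. Since $x$ does not divide $f$, this settles the case $b=c$. Together with (\ref{eqLef}), it also gives (1). In (2), $f$ contains a monomial $xz^l$ or $yz^l$, and $l=\lfloor N/c\rfloor$. For (3), take the slice $z=1$ and observe that the line through $(x_0,y_0,1)$ comes from the twisted arc $(x_0\tau^{c-a},y_0\tau^{c-b})$.
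\end{proof}
\end{lem}

\begin{ex}\label{exNotDetermined}
For generic $\lambda$, the polynomials
\[x^5z^5+y^{10}z^2+x^{30}+\lambda y^{15}\quad\text{and}\quad x^{10}z^4+y^5z^4+x^{30}+\lambda y^{15}\]
have weights $(1,2,5)$ and degree $30$. Both are singular exactly along the $z$-axis, with the transversal topological type of $u^5+v^{10}$. By (\ref{eqAdjunction}) and (\ref{eqLef}), they have the same Lefschetz numbers. Their multiplicities are $10$ and $9$.
\end{ex}

\subsection*{The groups of a singular orbit}
Let $O$ be a singular orbit of order $d$. Let $\pi_O=\pi_1(V\setminus V(h))$, which is the group of the link of $h$, and let $\Pi_O$ be the fundamental group of the complement of $X$ in the tube. Projection to $O$ gives an exact sequence
\[1\longrightarrow\pi_O\longrightarrow\Pi_O\stackrel{\deg}{\longrightarrow}\Z\longrightarrow1,\]
and the winding number of $f$ is a homomorphism $\lk\colon\Pi_O\to\Z$. In the fundamental group of any connected $\C^*$-invariant set, we write $n$ for the class of the loop $t\mapsto t\cdot v$, $|t|=1$. This class is central. In $\Pi_O$ it satisfies
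\[\deg n=d,\qquad\lk n=N.\]

A point $q\in\widetilde C$ over $O$ corresponds to an $\eta$-orbit of branches of $h$, and hence to a component of the part of $X^\circ$ lying in the tube. This component has fundamental group $\Lambda_q\cong\Z^2$, in which $n$ is primitive. A punctured tubular neighborhood of it has fundamental group $P_q\cong\Z^3$. The group $P_q$ embeds in $\Pi_O$, because the link of a singular plane curve has incompressible boundary tori. The kernel of $P_q\to\Lambda_q$ is generated by the meridian of a branch.

\begin{lem}\label{lemInvariance}
The equivalence $\Phi$ induces bijections $O\mapsto O'$ and $q\mapsto q'$, and isomorphisms $\Phi_*$ from the groups $\pi_1(X^\circ),\Pi_O,P_q,\Lambda_q$ to their primed counterparts. These commute with the natural homomorphisms and preserve $\deg$ up to a sign depending on $O$. After composing $\Phi$ with complex conjugation if necessary, they preserve $\lk$.
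\begin{proof}
By Theorem \ref{thmKnown}, $\Phi$ matches the germs of the singular orbits. Consider the open sets which contain the part of $O$ lying in some ball around the origin. Those of the form $W=\{|t|<\epsilon,\ |v|<\rho(|t|)\}$, with $\rho$ small, positive and continuous, are cofinal among them. An inclusion between two such sets induces homotopy equivalences on $W$, on $W\setminus X$ and on $W\cap X^\circ$. Nesting these sets alternately with the preimages of those of $O'$ gives the isomorphisms for $\pi_1(O)$, $\Pi_O$ and $\Lambda_q$. The same argument applies to the punctured tubular neighborhoods of $W\cap X^\circ$, and to the intersections of $X^\circ$ with balls. All these isomorphisms are induced by $\Phi$ and by inclusions, so they are compatible. Finally, since $X$ is irreducible, $\lk$ identifies the first homology of its complement in a ball with $\Z$. Hence $\lk$ is preserved up to one global sign, which conjugation changes.
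\end{proof}
\end{lem}

Conjugating the coefficients of $g$ changes neither its weights nor its multiplicity, so we assume that $\lk$ is preserved. Then meridians are preserved too.

\section{Equivalences which preserve the class $n$}\label{secRespect}

\begin{defn}
We say that $\Phi$ \emph{respects the action} if $\Phi_*n=n'$ in $\Pi_{O'}$, for every singular orbit $O$.
\end{defn}

This condition can be checked on the surface itself.

\begin{lem}\label{lemRespect}
If $\Phi_*n$ and $n'$ are proportional in every $\Lambda_{q'}$, then $\Phi$ respects the action.
\begin{proof}
Both classes are primitive, so they agree up to a sign $\epsilon$. For all $q'$ over a given $O'$, this is the sign of $\deg\Phi_*n$. Hence the central element $\Phi_*(n)\,n'^{-\epsilon}$ of $\Pi_{O'}$ is a power of the meridian of each branch of $h'$. If there are several branches, their meridians are independent in homology. If there is only one, its knot is nontrivial, and no nontrivial power of its meridian is central. In both cases $\Phi_*n=n'^\epsilon$. Applying $\lk$ gives $N=\epsilon N'$, so $\epsilon=1$.
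\end{proof}
\end{lem}

The next result is what allows us to transport a generic line from one surface to the other. Its proof uses the decomposition of algebraic links into Seifert pieces and is given in Appendix \ref{secAppendix}.

\begin{lem}[Transport Of Arcs]\label{lemArcs}
Assume that $\Phi$ respects the action. For every twisted arc at a singular orbit $O$, there is a twisted arc at $O'$ with the same contact.
\end{lem}

\begin{thm}\label{thmRespect}
If $\Phi$ respects the action, then $f$ and $g$ have the same weights, the same degree and the same multiplicity.
\begin{proof}
Applying $\lk$ and $\deg$ to $n$, we see that $N=N'$ and that corresponding singular orbits have the same order. Moreover, $\Phi_*n=n'$ in $\pi_1(X'^\circ)$, so $\Phi$ preserves the group $\pi_1(X^\circ)/\langle n\rangle$. This is the orbifold fundamental group of the noncompact curve $C^\circ$. It is the free product of a free group of rank $1-\chi(C^\circ)$ and the cyclic groups $\Z/o(p)$, $p\in C^\circ$. By the uniqueness of free product decompositions, it determines $\chi(C^\circ)$ and the orders greater than one of the points of $C^\circ$. Thus $\chi(C_d)=\chi(C'_d)$ for all $d$, and $S(f)=S(g)$ shows that the weights agree.

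If $b=c$, the multiplicities agree by Lemma \ref{lemMult}. If $b<c$, the data above determine whether the orbit of order $c$ lies outside the surface, lies in its smooth locus, or is singular. In the first two cases Lemma \ref{lemMult} applies directly. In the third, Lemmas \ref{lemMult} and \ref{lemArcs} give $m(g)\leq m(f)$, and the opposite inequality follows by using $\Phi^{-1}$.
\end{proof}
\end{thm}

\begin{cor}\label{corNonAbelian}
If $\pi_1(X^\circ)$ is not abelian, then $\Phi$ respects the action. In particular, $f$ and $g$ have the same weights, degree and multiplicity.
\begin{proof}
The group $\pi_1(X^\circ)/\langle n\rangle$ is not cyclic. Hence it is a nontrivial free product, its center is trivial, and the loops around the punctures of $C^\circ$ have infinite order in it. It follows that the center of $\pi_1(X^\circ)$ is the infinite cyclic group $\langle n\rangle$, and that every $\Lambda_q$ embeds in $\pi_1(X^\circ)$. The same holds for $X'$, so Lemma \ref{lemRespect} applies.
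\end{proof}
\end{cor}

\section{Surfaces with abelian $\pi_1(X^\circ)$}\label{secAbelian}
Throughout this section we assume that $\Phi$ does not respect the action. Then neither does $\Phi^{-1}$, so all statements about $X$ apply to $X'$ as well.

\begin{ex}
An irreducible binomial $y^k-x^{j_1}z^{j_2}$ is weighted homogeneous for infinitely many systems of weights. By Theorem \ref{thmRespect}, the identity mapping between two of these structures need not respect the action.
\end{ex}

\subsection*{The lattice $\Lambda$}
By Corollary \ref{corNonAbelian}, the orbifold fundamental group of $C^\circ$ is cyclic. This leaves two possibilities:
\begin{itemize}
\item $X$ has \emph{two ends}: $C^\circ\cong\C^*$, and all its points have order one. We let $q_1,q_2\in\widetilde C$ be the punctures.
\item $X$ has \emph{one end}: $C^\circ\cong\C$, and at most one of its points has order greater than one. We let $q_1$ be the puncture, and $q_2$ be that point, or any point of $C^\circ$ if there is none.
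\end{itemize}
Let $O_i$ be the orbit under $q_i$, and $d_i$ its order. The set $X\setminus(\overline O_1\cup\overline O_2)$ is a principal $\C^*$-bundle over $\C^*$, hence an algebraic torus. Its fundamental group $\Lambda$ coincides with $\Lambda_{q_i}$ whenever $O_i$ is singular. By Lemma \ref{lemRespect},
\begin{equation}\label{eqNotProportional}
\Phi_*n\text{ and }n'\text{ are not proportional in }\Lambda'.
\end{equation}
Let $r_i$ be the number of branches in the slice which correspond to $q_i$, and let $e_i\in\Lambda$ be a positive loop around the origin in one of them. Projection to $O_i$ gives a homomorphism $\deg_i\colon\Lambda\to\Z$, with $\deg_ie_i=0$ and $\deg_in=d_i$. We set
\[\theta=\frac{Nd_1d_2}{abc}.\]

\begin{lem}\label{lemTheta}
We have $\theta n=d_2r_1e_1+d_1r_2e_2$. In particular, $\theta=\deg_1(r_2e_2)=\deg_2(r_1e_1)$ is a positive integer.
\begin{proof}
Any $\psi\in\operatorname{Hom}(\Lambda,\Z)$ is the winding number of a character of the torus. This character is a rational function on $X$, weighted homogeneous of degree $\psi(n)$, with zeros and poles only over $q_1$ and $q_2$. By (\ref{eqBezout}),
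\[\frac{N\psi(n)}{abc}=\frac{r_1\psi(e_1)}{d_1}+\frac{r_2\psi(e_2)}{d_2}.\]
Since $\psi$ is arbitrary, the claim follows.
\end{proof}
\end{lem}

\begin{lem}\label{lemNormalForm}
The orbits $O_1$ and $O_2$ are distinct. If $O_i$ is singular, its slice has coordinates $u,v$, which are eigenfunctions of $\eta$, such that
\begin{equation}\label{eqNormalForm}
h=u^{j_i}-v^{k_i}+\text{terms of higher order for the weights }(k_i,j_i),
\end{equation}
with $j_i,k_i\geq2$ and $\gcd(j_i,k_i)=r_i$.
\begin{proof}
Suppose that $O_1=O_2$. By Lemma \ref{lemTheta}, the form $\deg_1-\deg_2$ is nonzero. It vanishes on $n$ and is preserved by $\Phi_*$ up to sign, which contradicts (\ref{eqNotProportional}). Hence $O_1\neq O_2$, and $\eta$ permutes the branches of $h$ transitively.

If $\pi_{O_i}$ had trivial center, then $\deg$ would be injective on the center of $\Pi_{O_i}$, which again contradicts (\ref{eqNotProportional}). So the link exterior is a Seifert manifold. Equivalently, the minimal embedded resolution of $h$ has at most one \emph{rupture component}, that is, at most one exceptional component meeting the rest of the total transform in three or more points \cite{EN}.

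If there is none, then $h$ is a node whose branches are exchanged by $\eta$, and (\ref{eqNormalForm}) holds with $j_i=k_i=2$. Otherwise, the rupture component $E$ is the only $(-1)$-curve, and the exceptional divisor is a chain of invariant curves. Invariant curvettes at the two ends of this chain give coordinates $u,v$ in which $E$ is the exceptional curve of a weighted blow-up. Some branch of $h$ meets $E$, hence all of them do, at points which form one $\eta$-orbit. The initial form of $h$ is therefore a product of binomials $u^{j_i/r_i}-\lambda v^{k_i/r_i}$, with $\lambda$ running over a coset of the $r_i$-th roots of unity. Rescaling gives (\ref{eqNormalForm}).
\end{proof}
\end{lem}

For a singular $O_i$, let $L_i\colon\Lambda\to\Z$ be the winding number of $t^Nu^{j_i}$, which is a well defined function on the tube. It is also the winding number of $t^Nv^{k_i}$, and
\[L_i(n)=N,\qquad L_i(r_ie_i)=j_ik_i.\]

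\begin{lem}\label{lemPreserved}
For every singular $O_i$, the equivalence $\Phi$ preserves $e_i$, $L_i$ and the unordered pair $\{j_i,k_i\}$. If $X$ has two ends, then $L_1=L_2$. If it has one end, then $\Phi_*e_2=\pm e_2'$. In both cases $\theta=\theta'$.
\begin{proof}
Let $\phi\in\pi_{O_i}$ be the class of a generic orbit of the circle action with weights $(k_i/r_i,j_i/r_i)$ on $(u,v)$. It generates the group of elements of $\pi_{O_i}$ which are central in $\Pi_{O_i}$ (for a node, because $\eta$ exchanges the branches). Since $\lk\phi=j_ik_i/r_i>0$, we have $\Phi_*\phi=\phi'$. The element $\phi$ lies in $P_{q_i}$ and maps to $e_i$, so $e_i$ is preserved.

The elements of $P_{q_i}$ which are central in $\Pi_{O_i}$ form a group containing $\langle n,\phi\rangle$ with finite index. Hence $L_i$ is the only linear form on $\Lambda$ which agrees with $\lk$ on that group, and it is preserved. The number $r_i$ of branches is preserved, and so is the Milnor number $(j_i-1)(k_i-1)$, which is the rank of the free group $\pi_{O_i}\cap\ker\lk$. Together with $L_i(r_ie_i)$, this determines $\{j_i,k_i\}$.

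With two ends, $L_1-L_2$ is preserved and vanishes on $n$, so it is zero by (\ref{eqNotProportional}). With one end, $e_2$ generates the kernel of $\Lambda\to\pi_1(X^\circ)$. The last claim follows from $\theta=|\deg_1(r_2e_2)|$.
\end{proof}
\end{lem}

\subsection*{An equation for $d_1$ and $d_2$}
If $X$ has one end, we set
\[\beta=L_1(e_2)\in\Z,\qquad(j_2,k_2)=(1,\beta),\]
whatever the sign of $\beta$. With this convention, the Milnor number of the slice at $O_i$ is always $(j_i-1)(k_i-1)$. Applying $L_1$ to Lemma \ref{lemTheta}, and then using (\ref{eqAdjunction}) for $f$, we obtain
\begin{equation}\label{eqNumerics}
\theta N=d_2j_1k_1+d_1j_2k_2,\qquad\theta\nu=d_2(j_1+k_1)+d_1(j_2+k_2).
\end{equation}
Since $C$ is the union of $O_1$, $O_2$ and a copy of $\C^*$ whose points have order one,
\begin{equation}\label{eqS}
S(f)=\Big[\frac aN\Big]+\Big[\frac bN\Big]+\Big[\frac cN\Big]-\Big[\frac{d_1}N\Big]-\Big[\frac{d_2}N\Big].
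\end{equation}
Consequently, $\kappa=(\nu-d_1-d_2)/N$ is the same for $f$ and $g$. Now (\ref{eqNumerics}) gives
\begin{equation}\label{eqQ}
d_2Q_1+d_1Q_2=0,\qquad\text{where}\quad Q_i=\theta-j_i-k_i+\kappa j_ik_i.
\end{equation}
This equation recovers the direction of $n$, provided that its coefficients are not both zero and that $\Phi_*e_2=e_2'$. The rest of the section prepares for the cases where one of these conditions fails.

\subsection*{The set $\Sigma$}
Consider an orbit $O$ of order $d$ with a normal form (\ref{eqNormalForm}), and drop the index $i$. Let $\eta$ multiply $u$ and $v$ by $\eta^{a_u}$ and $\eta^{a_v}$. Modulo $d$, the integers $a_u,a_v,0$ are the three weights, in some order. We set
\[s_u=\frac{N-ja_u}d,\qquad s_v=\frac{N-ka_v}d,\qquad\Sigma=(s_u+j\Z)\cup(s_v+k\Z).\]

Assume for a moment that $b<c$ and that $O$ is the $z$-axis. Then we may take $\{a_u,a_v\}=\{a,b\}$. The least possible orders of $u$ and $v$ on a twisted arc are $c-a_u$ and $c-a_v$, with arbitrary leading coefficients. Hence Lemma \ref{lemMult} gives
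\begin{equation}\label{eqMultSigma}
m(f)=\min\{s_u+j,\ s_v+k\}=\min\{l\in\Sigma\mid l>N/c\}.
\end{equation}
This computation is valid for $j=1$ too.

\begin{lem}\label{lemMirror}
Assume that $X$ has one end and $\Phi_*e_2=-e_2'$. Then $\beta'=-\beta$, the sets attached to the singular orbits satisfy $\Sigma'=-\Sigma$, and $\theta\leq2$.
\begin{proof}
The first claim holds because $L_1$ is preserved. For the second, note that $h$ and its initial form have the same equivariant resolution data, so we may use the initial form to compute $\Pi_{O_1}$. In the coordinates $U=t^{a_u}u$, $W=t^{a_v}v$, $Z=t^{d_1}$, this is the fundamental group of
\[\{Z\neq0,\ U^jZ^{s_u}\neq W^kZ^{s_v}\}.\]
A two-dimensional torus acts on this set with finite stabilizers. The quotient is an orbifold whose underlying space is $\C$, with no cone points other than $\{U=0\}$ and $\{W=0\}$. Thus the elements of $\Pi_{O_1}$ having a central power are the conjugates of the loops in these two orbits. It follows that
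\[\Sigma=\{\lk\gamma\mid\gamma\in\Pi_{O_1},\ \deg\gamma=1,\ \text{some positive power of $\gamma$ is central}\}.\]
Since $\deg_1e_2=\theta>0$, the isomorphism $\Phi_*$ reverses $\deg$. Hence $\Sigma'=-\Sigma$.

Next, $\Sigma$ determines $\sigma=s_u/j+s_v/k$ modulo $\Z$. Indeed, if $r_1=1$, each of the two progressions is the only one with its modulus contained in $\Sigma$. If $r_1>1$, transitivity on the branches means that $\gcd(s_u-s_v,r_1)=1$, so the two progressions lie in different classes modulo $r_1$. Therefore $\sigma+\sigma'\in\Z$. On the other hand, $a_u+a_v\equiv\nu$ modulo $d_1$, and (\ref{eqNumerics}) gives
\[\sigma\equiv\frac1{d_1}\Big(\frac Nj+\frac Nk-\nu\Big)=\frac\beta\theta\Big(\frac1j+\frac1k-1\Big)-\frac1\theta\pmod\Z.\]
Adding the same formula for $g$, we obtain $2/\theta\in\Z$.
\end{proof}
\end{lem}

\subsection*{Balanced surfaces}
We call $X$ \emph{balanced} if it has two ends, or if it has one end and $\beta>0$. In this case $C$ moves in a pencil of rational curves. The study of this pencil, carried out in Appendix \ref{secAppendix}, gives the following result.

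\begin{lem}[Pencil Of A Balanced Surface]\label{lemPencil}
If $X$ is balanced, then the following statements hold:
\begin{enumerate}
\item The weights are $d_1$, $d_2$ and $N/\theta$. Hence $\kappa=1/\theta$ and $Q_i=(\theta-j_i)(\theta-k_i)/\theta$.
\item $\theta$ is a multiple of $j_1$ or of $k_1$.
\item If $Q_1=Q_2=0$, then $m(f)=\min\{\theta,\ (j_1k_1+j_2k_2)/\theta\}$.
\end{enumerate}
\end{lem}

\section{Invariance of $m(f)$ in the general case}\label{secMain}

\begin{thm}\label{thmMain}
Let $f,g\in\C[x,y,z]$ be reduced polynomials, each of them weighted homogeneous for some positive weights. If there is a germ of homeomorphism $(\C^3,V(f),0)\to(\C^3,V(g),0)$, then $m(f)=m(g)$.
\begin{proof}
As explained in Section \ref{secPrelim}, we may take $f$ and $g$ to be irreducible, with non-isolated singularities. Suppose that $m(f)<m(g)$. By Theorem \ref{thmKnown},
\begin{equation}\label{eqVanishing}
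\Lef_f(l)=0\quad\text{for }0<l\leq m(f).
\end{equation}
By Theorem \ref{thmRespect}, $\Phi$ does not respect the action, so Section \ref{secAbelian} applies. We write $(j,k)=(j_1,k_1)$.

First we rule out the case where $X$ has one end, $\theta=1$ and $\beta=0$. In that case
\[N=d_2jk,\qquad a+b+c=d_2(j+k)+d_1,\qquad abc=d_1d_2^2jk.\]
By (\ref{eqVanishing}) and Lemma \ref{lemMult}, the curve $C$ has a point of order $c$ (if $b=c$, take a point with $x=0$). Hence $c\in\{d_1,d_2\}$. Since $j+k\geq4$, the second equality excludes $c=d_2$. So $c=d_1$, and then $\{a,b\}=\{d_2j,d_2k\}$. Now (\ref{eqS}) reads $S(f)=[1/j]+[1/k]-[1/jk]$, which gives $\Lef_f(\min\{j,k\})\neq0$. But $\min\{j,k\}$ is the multiplicity of $X$ along $O_1$, and this is at most $m(f)$. This contradicts (\ref{eqVanishing}).

Now assume that $\Phi_*e_2=e_2'$, which is automatic when there are two ends. By Lemma \ref{lemPreserved}, we have $Q_i=Q_i'$. If these numbers are not both zero, then (\ref{eqQ}) gives $d_1/d_2=d_1'/d_2'$, and Lemma \ref{lemTheta} contradicts (\ref{eqNotProportional}). Hence $Q_1=Q_2=0$. If there is one end, $Q_1=0$ implies $\kappa<1$, and $Q_2=0$ reads $\theta-1=(1-\kappa)\beta$. By the previous paragraph, $\beta'=\beta>0$. Thus $X$ and $X'$ are balanced in all cases, and Lemma \ref{lemPencil}(3) gives $m(f)=m(g)$, a contradiction.

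Finally, assume that there is one end and $\Phi_*e_2=-e_2'$. By Lemma \ref{lemMirror}, we have $\theta\leq2$ and $\beta'=-\beta$. If $\beta\neq0$, one of the two surfaces is balanced. Lemma \ref{lemPencil} then gives $\theta=2\in\{j,k\}$, $\kappa=1/2$ and $Q_1=Q_1'=0$. For the other surface, the second coefficient in (\ref{eqQ}) is $1+|\beta|/2\neq0$, which is impossible.

So $\beta=0$, and $\theta=2$ by the first case. Then $Q_1=Q_1'$ and $Q_2=Q_2'=1$, so (\ref{eqNumerics}) and (\ref{eqQ}) give $d_i/N=d_i'/N'$. By (\ref{eqS}) and the condition $\gcd(a,b,c)=1$, the polynomials $f$ and $g$ have the same weights, the same degree and the same orders $d_i$. By Lemma \ref{lemMult}, their multiplicities can only differ if $b<c=d_1$. The form $L_1$ is the winding number of both $U^jZ^{s_u}$ and $W^kZ^{s_v}$, and $Z$ winds twice along $e_2$. Hence $L_1(e_2)=0$ implies $j\mid2s_u$ and $k\mid2s_v$. Therefore $\Sigma'=-\Sigma=\Sigma$, and (\ref{eqMultSigma}) gives $m(f)=m(g)$. This last contradiction finishes the proof.
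\end{proof}
\end{thm}

The image of a finite weighted homogeneous map-germ is a weighted homogeneous surface. Thus the hypothesis of finite determinacy can be dropped from \cite[Theorem 1.1]{SS}:

\begin{cor}
If two finite weighted homogeneous map-germs $(\C^2,0)\to(\C^3,0)$ are topologically equivalent, then their reduced images have the same multiplicity.
\end{cor}

\appendix
\section{Proofs of Lemmas \ref{lemArcs} and \ref{lemPencil}}\label{secAppendix}

\subsection*{Proof of the Transport Of Arcs Lemma \ref{lemArcs}}
The plan is to describe the classes of arcs in terms of the link of $h$, and then to show that their roots of degree one come from twisted arcs.

We consider $\eta$-equivariant resolutions of $h$ obtained from the minimal one (a single blow-up, for a node) by blowing up double points of the total transform. For an exceptional component $E$, let $\omega_E\in\pi_O$ be its meridian, which is defined up to conjugation and has $\lk\omega_E>0$. A \emph{dead branch} is a chain of exceptional components attached to a rupture component at one end and meeting nothing else. We say that $\delta\in\pi_O$ is \emph{fibered} if a positive power of $\delta$ is conjugate to a positive power of $\omega_E$, for some resolution and some $E$ not on a dead branch.

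The class of any arc through $0\in V$ not contained in $V(h)$ is fibered. Indeed, after enough blow-ups at double points, the arc passes through a smooth point of the total transform, so its class is a positive power of some $\omega_E$. If $E$ lies on a dead branch, then $\omega_E$ and the meridian of the adjacent rupture component are both positive powers of the meridian of the last component of that branch.

Next, $\Phi_*$ preserves fibered elements. For a node, they are the products of positive powers of the two meridians, and the claim is clear. In the other cases, the Seifert pieces of the JSJ decomposition of the link exterior correspond to the rupture components $E$ \cite{EN}. Each piece has a hyperbolic base orbifold, and $\omega_E$ is the generator with positive $\lk$ of the center of its fundamental group. The JSJ tori and the boundary tori correspond to the chains joining a rupture component to another one, or to a branch of $h$. As the resolution varies, the meridians of the components of such a chain run through the primitive elements of the open cone spanned by the meridians at its two ends. By Waldhausen's theorem \cite{Wal}, the isomorphism $\pi_O\to\pi_{O'}$, which preserves the peripheral structure, is induced by a homeomorphism of the exteriors. It preserves the JSJ decomposition, the meridians of the link and $\lk$, so the claim follows.

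A twisted arc at $O$ defines an element $\gamma\in\Pi_O$ of degree one, such that $\lk\gamma$ is its contact and $\gamma^dn^{-1}$ is its class in $\pi_O$. Since $\Phi$ respects the action, $d=d'$ and $\Phi_*$ preserves $n$, $\deg$ and $\lk$. Hence it suffices to apply the following result to $\Phi_*\gamma$.

\begin{lem}
Let $\gamma\in\Pi_O$ have degree one. If $\delta=\gamma^dn^{-1}$ is fibered, then there is a twisted arc at $O$ with contact $\lk\gamma$.
\begin{proof}
After a conjugation, a positive power of $\delta$ equals $\omega_E^l$, with $l>0$ and $E$ not on a dead branch. Let $M$ be the preimage of the exceptional divisor in the real oriented blow-up of the resolution along the total transform. This is the plumbing model of the link exterior. It carries an action of $\eta$, and is equivariantly homotopy equivalent to $V\setminus V(h)$. The group $\Pi_O/\langle n\rangle$ consists of the lifts of the powers of $\eta$ to the universal cover $\widetilde M$. In it, $\gamma$ lifts a generator of $\langle\eta\rangle$ and satisfies $\gamma^d=\delta$.

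Each component not on a dead branch, together with the dead branches attached to it, determines a piece of $M$. Let $M_E$ be the piece of $E$, and let $\widetilde M_E$ be its lift with fiber class $\omega_E$. No other lifted piece has $\omega_E^l$ as a power of its fiber class. Otherwise, $\omega_E^l$ would stabilize all the pieces between the two. An element which stabilizes two boundary planes of a lifted rupture piece is a power of its fiber class. Hence we would find two pieces along one chain, ends included, with proportional fiber classes, and this is false. Since $\gamma$ commutes with $\omega_E^l$, it follows that $\gamma$ preserves $\widetilde M_E$. In particular, $E$ is $\eta$-invariant.

Puncture $E$ at its intersections with the rest of the total transform, except at the points where dead branches are attached, which we regard as cone points. This gives the base orbifold of $M_E$, whose universal cover is a disc or a plane. The element $\gamma$ acts holomorphically on this cover, with finite order, so it has a fixed point. Let $w\in E$ be the image of this point. Then $\gamma$ preserves a lift of the circle over $w$ or, if $w$ is a cone point, a lift of the solid torus over the dead branch. In the second case, replace $w$ by an $\eta$-fixed point on the last component of that branch, other than the double point. The circle over it is an invariant core of the solid torus. In both cases we have found a fixed smooth point $w$ of the total transform, such that $\gamma$ preserves a lift of the circle over $w$.

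Take an invariant disc $\Delta$ transverse to the exceptional divisor at $w$, with a coordinate $\xi$ which $\eta$ multiplies by $\eta^i$. Up to conjugation, $\gamma$ is represented by a loop in the quotient of $(\Delta\setminus\{0\})\times\C^*$. Along this loop, $t$ makes $1/d$ of a turn and $\xi$ makes $\rho/d$ turns, for some integer $\rho\equiv-i$ modulo $d$. Then $\delta$ is the $\rho$-th power of the positive loop in $\Delta\setminus\{0\}$, and $\lk\delta>0$ gives $\rho>0$. The image in $V$ of $\xi=\tau^\rho$ is a twisted arc which represents $\gamma$.
\end{proof}
\end{lem}

\subsection*{Proof of the Pencil Lemma \ref{lemPencil}}
We begin by showing that (\ref{eqNormalForm}) also holds at $O_2$ when $X$ has one end. Choose an eigenfunction $v$ such that $h,v$ are coordinates on the slice. The winding numbers of $t^{a_v}v$ and $t^{d_2}$ form a basis of $\operatorname{Hom}(\Lambda,\Z)$, with values $1$ and $0$ on $e_2$. Writing $L_1$ in this basis and evaluating at $n$ gives $N\equiv\beta a_v$ modulo $d_2$. Hence $u=h+v^\beta$ is an eigenfunction, and $h=u-v^\beta$, as required.

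Let $Y\to\P$ be the weighted blow-up of the points $O_1$ and $O_2$, with the weights of (\ref{eqNormalForm}). It is a normal rational surface with quotient singularities and Picard number three. The function $u^{j_i}/v^{k_i}$ is a coordinate on the exceptional curve $B_i$. The strict transform $\widetilde C\cong\P^1$ meets $B_i$ transversely, at the point where this coordinate is $1$. The stabilizer of that point acts by reflections, so $\widetilde C$ lies in the smooth locus of $Y$. By (\ref{eqNumerics}),
\[\widetilde C^2=\frac{N^2}{abc}-\frac{j_1k_1}{d_1}-\frac{j_2k_2}{d_2}=0.\]
Therefore $\widetilde C$ is a fiber of a ruling $Y\to\P^1$, with sections $B_1$ and $B_2$. By the Picard number, at most one fiber is reducible. The fibers are cut out by a pencil of polynomials of degree $N$ containing $f$. Since $B_i$ is a section, taking initial forms at $O_i$ maps this pencil isomorphically onto $\langle u^{j_i},v^{k_i}\rangle$.

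Of the two members with initial forms $u^{j_1}$ and $v^{k_1}$ at $O_1$, at least one defines an irreducible fiber. Exchanging $u$ and $v$, we assume that the second one does, and write it as $F^l$, with $F$ irreducible of degree $D=N/l$. We claim that
\begin{equation}\label{eqMilnorBound}
\mu_{O_i}(F)\geq\Big(\frac{j_i}l-1\Big)\Big(\frac{k_i}l-1\Big),
\end{equation}
and that equality forces the initial form of $F$ to be reduced. If the initial form of $F^l$ involves both monomials, then $l=1$ and equality holds. Otherwise we may assume that the initial form of $F$ is $v^\rho$, with $\rho=k_i/l$. Teissier's lemma and the weighted estimate for intersection numbers give
\[\mu_{O_i}(F)+\rho-1=I_{O_i}(F,\partial_vF)\geq\frac{\rho j_i\cdot(\rho-1)j_i}{j_ik_i}=(\rho-1)\frac{j_i}l.\]
If $\rho\geq2$, the inequality is strict, because the two initial forms have a common factor. This proves the claim.

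Let $\Gamma\subset\P$ be the curve of $F$, and $\Gamma^\circ=\Gamma\setminus\{O_1,O_2\}$. Substituting (\ref{eqNumerics}) in the adjunction formula (\ref{eqAdjunction}) for $F$, we obtain
\[\int_{\Gamma^\circ}\frac{1-\mu_p(F)}{o(p)}\,d\chi=\sum_{i=1}^2\frac1{d_i}\Big(\mu_{O_i}(F)-\Big(\frac{j_i}l-1\Big)\Big(\frac{k_i}l-1\Big)\Big).\]
The right hand side is nonnegative by (\ref{eqMilnorBound}). The left hand side is nonpositive, because $\chi(\Gamma^\circ)\leq0$ and the integrand never exceeds its generic value. Hence both sides vanish. At $O_1$ this gives $l=k_1\geq2$. The initial form of $F^l$ at $O_2$ is then a monomial, and after exchanging $u$ and $v$ if necessary (which happens only if $O_2$ is singular), we get $l=k_2$. Thus
\[k_1=k_2=l,\]
and $F$ has initial form $v$ at both points, up to a constant. In particular, $a_v\equiv D$ modulo $d_i$. Moreover, $\Gamma^\circ\cong\C^*$, and on it the order is constant and $\mu_p(F)=0$.

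It follows that $V(F)$ is smooth outside the origin, hence normal. Its quotient by $\C^*$ is $\P^1$, with no special orbits other than $O_1$ and $O_2$. By the description of graded normal surfaces in \cite{Pin}, it is a toric surface whose invariant curves are $\overline O_1$ and $\overline O_2$. Being a hypersurface, it is isomorphic to $\{\xi_1\xi_2=\xi_3^e\}$ for some $e\geq1$, with $\xi_1$ and $\xi_2$ of degrees $d_1$ and $d_2$. There are two cases:
\begin{itemize}
\item If $e=1$, then $V(F)$ is smooth, so the weights of $\C^3$ are $d_1,d_2,D$.
\item If $e\geq2$, then the embedding in $\C^3$ is minimal, so $D=d_1+d_2$ and the weights are $d_1,d_2,D/e$.
\end{itemize}
In both cases the third weight is $w=D/e$, and the definition of $\theta$ gives $\theta=N/w=el$. This proves (1) and (2).

To prove (3), assume that $\theta\in\{j_i,k_i\}$ for $i=1,2$, and let $A_i=j_ik_i/\theta$ be the other exponent. Then $N=d_2A_1+d_1A_2$. At $O_i$, the characters $a_u,a_v$ are congruent to $w$ and $d_{3-i}$, in some order. The coordinate with exponent $\theta$ has character $w$. Indeed, if $e=1$, this coordinate is $v$, and $D=w$. If $e\geq2$, it is $u$, and $v$ has character $D\equiv d_{3-i}$.

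It remains to compare the weights. If $w\geq\max\{d_1,d_2\}$, then $\theta\leq A_1+A_2$ and $m(f)\geq N/w=\theta$. Since $S(f)=[1/\theta]$, we have $\Lef_f(\theta)\neq0$, and so $m(f)=\theta$. If $w<d_1=d_2$, then Lemma \ref{lemMult} gives $m(f)=N/d_1=A_1+A_2<\theta$. In the remaining case, one of the $d_i$ is larger than the other two weights, and (\ref{eqMultSigma}) gives $m(f)=\min\{\theta,A_1+A_2\}$. \qed

\begin{thebibliography}{99}
\bibitem{AC73} N. A'Campo, Le nombre de Lefschetz d'une monodromie, \emph{Indag. Math.} 35 (1973), 113--118.
\bibitem{AC75} N. A'Campo, La fonction z\^eta d'une monodromie, \emph{Comment. Math. Helv.} 50 (1975), 233--248.
\bibitem{DL} J. Denef and F. Loeser, Lefschetz numbers of iterates of the monodromy and truncated arcs, \emph{Topology} 41 (2002), 1031--1040.
\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton University Press, 1985.
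\bibitem{ER} C. Eyral and M. A. S. Ruas, On the Zariski multiplicity conjecture for weighted homogeneous and Newton nondegenerate line singularities, \emph{Internat. J. Math.} 30 (2019).
\bibitem{FFS} J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio, Multiplicity and degree as bi-Lipschitz invariants for complex sets, \emph{J. Topol.} 11 (2018), 958--966.
\bibitem{FP} J. Fern\'andez de Bobadilla and T. Pe\l ka, Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families, \emph{Ann. of Math.} 200 (2024), 153--299.
\bibitem{Kas} H. Kashiwara, Fonctions rationnelles de type $(0,1)$ sur le plan projectif complexe, \emph{Osaka J. Math.} 24 (1987), 521--577.
\bibitem{Le73b} L\^e D. T., Calcul du nombre de cycles \'evanouissants d'une hypersurface complexe, \emph{Ann. Inst. Fourier} 23 (1973), 261--270.
\bibitem{Le73a} L\^e D. T., Topologie des singularit\'es des hypersurfaces complexes, \emph{Ast\'erisque} 7--8 (1973), 171--182.
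\bibitem{Nav} V. Navarro Aznar, Sobre la invari\`ancia topol\`ogica de la multiplicitat, \emph{Publ. Sec. Mat. Univ. Aut\`onoma Barcelona} 20 (1980), 261--262.
\bibitem{OAI} OpenAI, Ambiently homeomorphic isolated hypersurface germs in $\C^4$ with multiplicities four and five, preprint, 2026, \texttt{github.com/openai/math}.
\bibitem{Pin} H. Pinkham, Normal surface singularities with $\C^*$ action, \emph{Math. Ann.} 227 (1977), 183--193.
\bibitem{Sae} O. Saeki, Topological invariance of weights for weighted homogeneous isolated singularities in $\C^3$, \emph{Proc. Amer. Math. Soc.} 103 (1988), 905--909.
\bibitem{Sam} J. E. Sampaio, On the Arnold corank, the Zariski multiplicity, and the tangent Milnor fiber problems, arXiv:2610.19357.
\bibitem{Sie} D. Siersma, Variation mappings on singularities with a 1-dimensional critical locus, \emph{Topology} 30 (1991), 445--469.
\bibitem{SS} O. N. Silva and M. M. Silva J\'unior, Zariski's multiplicity conjecture for quasihomogeneous hypersurfaces with non-isolated singularities, arXiv:2309.02624.
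\bibitem{Wal} F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, \emph{Ann. of Math.} 87 (1968), 56--88.
\bibitem{XY} Y.-J. Xu and S. S.-T. Yau, Classification of topological types of isolated quasi-homogeneous two dimensional hypersurface singularities, \emph{Manuscripta Math.} 64 (1989), 445--469.
\bibitem{Yau} S. S.-T. Yau, Topological types and multiplicities of isolated quasi-homogeneous surface singularities, \emph{Bull. Amer. Math. Soc.} 19 (1988), 447--454.
\bibitem{Zar} O. Zariski, Some open questions in the theory of singularities, \emph{Bull. Amer. Math. Soc.} 77 (1971), 481--491.
\end{thebibliography}

\end{document}
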